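# Robust positioning patterns with optimal redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed distance $d$ and dimension, and every window shape of volume $n$, we construct explicit binary robust positioning patterns with redundancy $\lfloor (d-1)/2\rfloor\log n+O(1)$ and locating time $O(n^2\log^2 n)$. The redundancy matches the sphere-packing bound up to an additive constant. In dimension one we also show that the longest sequence loses at most $d-1+o(1)$ bits against the largest unrestricted code, and that for $d=3$ its length is $(1+o(1))2^n/n$.

## 1. Introduction

A binary $N_1\times\dots\times N_D$ array is a *robust positioning pattern* with window $n_1\times\dots\times n_D$ and distance $d$ if its contiguous subarrays of that shape are pairwise at Hamming distance at least $d$. Put $n=n_1\cdots n_D$ and $t=\lfloor (d-1)/2\rfloor$. Logarithms are binary unless a base is shown.

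The number of windows is $W=\prod_i(N_i-n_i+1)$, and the *redundancy* is $n-\log W$. The redundancy $n-\log\prod_iN_i$ used in [2] is no larger, and differs by $o(1)$ when all $N_i/n_i\to\infty$.

Let $A(n,d)$ be the largest size of a binary code of length $n$ and distance $d$. Let $P(n,d)$ be the largest length of a one-dimensional pattern. Since $W\le A(n,d)\le 2^n/\binom nt$, every pattern has redundancy at least
$$t\log n-O_d(1).\tag{1}$$

### Previous results

Fix $d$.

- Kumar and Wei [8] obtained sequences with redundancy about $d\log n$ non-constructively.
- Berkowitz and Kopparty [1] gave explicit patterns with efficient locating algorithms.
- Chee, Dao, Kiah, Ling and Wei [2] obtained redundancy $(3d+6.5)\log n+O(1)$ for sequences. For two-dimensional arrays, under a condition on the window shape, they obtained about $(4.21d+36.89)\log n$. Their locating time is $O(n^3)$.
- Wei [10] improved the bound for sequences to $(\lceil (d-1)/2\rceil+8)\log n+O(1)$, as stated in [11, §II-D]. This is the best explicit bound we know of.
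- Hagita, Matsumoto, Natsu and Ohtsuka [5] obtained almost optimal sequences for $d=3$ and special $n$, assuming a conjecture on primitive polynomials.

For the dual problem of covering sequences, the correct order of magnitude was recently found by Ta and Vu [9].

### New results

**Theorem 1.** Fix $D$, and let $n=n_1\cdots n_D$ be sufficiently large. Let $d\le n^{1/3}$. Let $C$ be a binary linear code, given in systematic form, of length $n$, distance at least $d$ and redundancy $r\le n/4$. Then there is an explicit pattern with window $n_1\times\dots\times n_D$, distance $d$ and redundancy at most
$$r+(5D+9)d+57D+6 .$$
Any entry can be computed in time $O(d^2n^2\log^2n)$. A window with at most $t$ errors can be located in the same time, plus one call to a decoder for $C$.

Shortened BCH codes, extended by a parity bit when $d$ is even, have $r\le t\lceil\log(n+1)\rceil+1$ and can be decoded within this time. With (1), this gives the following.

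**Corollary.** For fixed $d$ and $D$ and every window shape, the minimum redundancy is $t\log n+O(1)$. This bound is attained by explicit patterns with locating time $O(n^2\log^2n)$.

Our sequences are longer than those of [10] by a factor of order $n^8$ for odd $d$, and of order $n^9$ for even $d$.

The next two theorems address the remaining constant. They are existence results, with no claim of efficiency.

**Theorem 2.** For fixed $d$,
$$P(n,d)\ \ge\ (2-o(1))\,A(n-d,d)\ \ge\ (1-o(1))\,2^{1-d}A(n,d).$$

**Theorem 3.** $P(n,3)=(1+o(1))\,2^n/n$ as $n\to\infty$ through all integers.

The lower bounds in Theorems 2 and 3 are attained by cyclic sequences.

### Method

As in [1, 2], we concatenate slowly changing codewords, so that a window is a rotated mixture of neighbouring ones. The decoder must learn the rotation and the change in progress. Writing this information in reserved cells costs order $\log n$ bits. We store it instead in noise-tolerant statistics of cells that also carry data. The pattern runs through all values of these statistics, which repays the cost of storing them.

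We also use the classical techniques of enumerative coding [3] and cycle joining [4].

## 2. Conventions

Throughout, $n$ is sufficiently large. Coordinates are called *cells*. Words are added modulo 2, and $1_I$ is the indicator word of a set $I$ of cells.

**Noisy copies.** A *noisy copy* of $y\in\{0,1\}^n$ is a vector $z\in\{0,\frac12,1\}^n$ with $\|z-y\|_1<d/2$. Adding a binary word to $z$ means replacing $z_k$ by $1-z_k$ on the support of that word.

The midpoint of two words at distance less than $d$ is a noisy copy of both. So a pattern has distance at least $d$ if the position of each window can be recovered from any noisy copy of it.

**Registers.** A *block* is an interval of $b$ cells. A word is *$\lambda$-light* on a block if its weight there is at most $b/2-\lambda$, where $\lambda$ is a positive integer. Each weight has probability at most $b^{-1/2}$. By symmetry, the fraction of words that are $\lambda$-light on each of $m$ disjoint blocks is therefore at least
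$$2^{-m}\bigl(1-2\lambda m/\sqrt b\bigr).\tag{2}$$

A *register* $G$ is a list of disjoint blocks $B_1,\dots,B_m$. For $g\in\{0,1\}^m$, put $E_G(g)=\sum_kg_k1_{B_k}$.

Suppose that $c$ is $\lambda$-light on $B_k$, and that on $B_k$ the vector $z$ is at distance less than $\lambda$ from $c+E_G(g)$. Then $g_k$ is the majority value of $z$ on $B_k$. We call this *reading* the block.

## 3. Proof of Theorem 1

### 3.1 Listing a down-closed set

A set of words is *down-closed* if it is closed under changing ones to zeros.

**Lemma 4.** A nonempty down-closed set $S\subseteq\{0,1\}^k$ has a cyclic listing in which consecutive words differ in at most three cells. Suppose that $S$ is recognised by a deterministic layered automaton with $w$ states per layer. Then one can pass between a word and its index using $O(kw)$ additions, subtractions and comparisons of $(k+1)$-bit integers.

*Proof.* We use the reflected Gray order. Let $S_a=\{x:ax\in S\}$. Recursively list $0S_0$, and then list $1S_1$ in reverse. By induction, the list begins with the zero word and ends with a word of weight at most one. So the two words at the junction differ in at most three cells, and the last word differs from the first in at most one.

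If $x$ has index $j$ in $S_a$, then $ax$ has index $j$ for $a=0$ and index $|S|-1-j$ for $a=1$. Thus it suffices to know the number of accepted continuations from each state. Dynamic programming gives these numbers. ∎

### 3.2 Finding the rotation

Put
$$\delta=d+6D,\quad \phi=\tfrac{1+\sqrt5}2,\quad L=\lceil\log_\phi 8n\rceil,\quad L'=L+2\delta .$$
The *score* $\operatorname{sc}(x)$ of a word is its number of ones minus twice its number of zeros.

- A word is *quiet* if every contiguous subword has score less than $L$ and every suffix has score at most $0$.
- A *marker* is a word of length $5L'$ whose prefix scores reach $L'$ without first becoming negative.

Quiet words are down-closed and closed under concatenation. Complements of markers are down-closed.

**Lemma 5.** At least a quarter of the words of any length $k\le n$ are quiet. At least a fraction $\phi^{-L'}/4$ of the words of length $5L'$ are markers.

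*Proof.* Since $(\phi+\phi^{-2})/2=1$, the process $\phi^{\operatorname{sc}}$ is a martingale for uniform bits. By the maximal inequality, the score from a given starting cell reaches $L$ with probability at most $\phi^{-L}\le1/(8n)$. Reading backwards, some suffix has positive score with probability at most $1/\phi$. The first claim follows because $1-1/8-1/\phi>1/4$.

Now let each bit be $1$ with probability $\phi/2$, so that a word $x$ has probability $2^{-|x|}\phi^{\operatorname{sc}(x)}$. Under this measure $\phi^{-\operatorname{sc}}$ is a martingale, so a negative prefix score occurs with probability at most $1/\phi$. The mean score of a bit exceeds $0.4$, so $5L'$ bits have total score at least $L'$ with probability $1-o(1)$. Hence markers have probability at least $1/4$.

Upward steps have size one, so the first prefix with score at least $L'$ has score exactly $L'$. Its uniform probability is $\phi^{-L'}$ times its biased probability. Summing over these prefixes of markers proves the second claim. ∎

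Let $k$ be least with $2^{k-1}\ge\delta$. Let $w$ consist of the first $5\delta$ terms of an $m$-sequence of period $2^k-1<4\delta$. An $m$-sequence differs from each of its nontrivial shifts in $2^{k-1}$ places per period. So, for $0<s<\delta$, the word $w$ and its shift by $s$ differ in at least $\delta$ places of their overlap. This word plays the role of the auto-cyclic vector in [2].

Set $m=3\lceil\log(n+1)\rceil$ and $b=(4\delta m)^2$. Let $Y$ be the set of words of length $n$ of the form
$$1^\delta\,\mu\,w\,f\,x\,0^\delta ,\tag{3}$$
where $\mu$ is a marker, $f$ is any word of length $r+Dmb+5dD$, and $x$ is quiet. The hypotheses on $r$ and $d$ give $|x|\ge n/2$.

**Lemma 6.** If $y,y'\in Y$ and $0<s<n$, then $y_{j-s}\ne y'_j$ for at least $\delta$ values of $j\in\mathbb Z_n$.

*Proof.* Exchanging $y$ and $y'$ if necessary, assume $s\le n/2$. If $s<\delta$, the copies of $w$ give the result.

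Otherwise, compare the length-$s$ suffix $a$ of $y$ with the length-$s$ prefix $a'$ of $y'$. The word $a$ is quiet, and $\operatorname{sc}(a)\le-2\delta$.

If a prefix of $a'$ has score $\delta+L'=L+3\delta$, the corresponding prefix of $a$ has score less than $L$. If there is no such prefix, then $a'$ ends before its marker reaches $L'$, and so $\operatorname{sc}(a')\ge\delta$. In both cases two aligned subwords have scores differing by at least $3\delta$. Each differing cell accounts for at most $3$. ∎

### 3.3 Tiles

Divide the cells of $f$ into $r$ *check cells* and, for each direction $i=1,\dots,D$, a register $G_i$ of $m$ blocks and $5d$ *control cells*. Permute the coordinates of $C$ so that the non-check cells form an information set. Let $\operatorname{enc}(s)$ be the codeword that agrees with $s$ on the non-check cells.

Cut the cells of $x$ into $D$ intervals. Let $F_i$ consist of the $i$th interval, the cells of $G_i$ and, if $i=1$, the cells of $\mu$. Let $S_i$ be the set of words supported on $F_i$ that are

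- quiet on the $i$th interval,
- $\delta$-light on each block of $G_i$, and
- if $i=1$, the complement of a marker on the cells of $\mu$.

Each $S_i$ is down-closed. Put $M_i=2^m|S_i|$. By (2) and Lemma 5,
$$M_i\ge 2^{|F_i|-3}\quad(i>1),\qquad M_1\ge 2^{|F_1|-5}\phi^{-L'}.\tag{4}$$

Let $y^*$ be the word (3) with $\mu$ all ones and $f,x$ all zeros. If $s_i\in S_i$ for all $i$, then $y^*+\sum_is_i\in Y$. This remains true after any change to the cells of $f$.

Let $e_0,\dots,e_{2^m-1}$ list, with repetitions, the words of weight at most three on the non-check cells. To make this explicit, interpret the index as three cell names and ignore invalid names. Let $\gamma:\mathbb Z_{2^m}\to\{0,1\}^m$ be the cyclic reflected Gray code.

Fix a direction and drop the subscript $i$. List $S$ cyclically as $s^0,s^1,\dots$ by Lemma 4. Choose $\sigma_j$, by a fixed rule, so that $e_{\sigma_j}=s^j+s^{j+1}$. For $\tau=2^mj+\sigma\in\mathbb Z_M$ with $0\le\sigma<2^m$, define
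$$\kappa(\tau)=\operatorname{sign}(\sigma-\sigma_j),\qquad 
s(\tau)=\begin{cases}s^j,&\kappa(\tau)\le0,\\ s^{j+1},&\kappa(\tau)=1.\end{cases}$$
Thus the data changes only when the clock $\sigma$ names the required change:
$$s(\tau)+s(\tau+1)=\begin{cases}e_\sigma,&\kappa(\tau)=0,\\0,&\text{otherwise.}\end{cases}\tag{5}$$

Define a word $\operatorname{ctl}(\tau)$ on the $5d$ control cells by repeating each of five bits $d$ times. One bit is $\tau\bmod2$. The other four form two fields, numbered $0$ and $1$. Field $\tau\bmod 2$ stores $\kappa(\tau)$, and the other field stores $\kappa(\tau-1)$. The *tile* is
$$T(\tau)=\operatorname{enc}(s(\tau))+E_G(\gamma(\sigma))+\operatorname{ctl}(\tau).$$

**Lemma 7.** Let $J_1,\dots,J_D$ be any sets of cells. Let $y_i$ agree with $T_i(\tau_i+1)$ on $J_i$ and with $T_i(\tau_i)$ elsewhere, and put $y=y^*+\sum_iy_i$. Then $y$ is within distance $3D$ of $Y$. Given the sets $J_i$, all the $\tau_i$ can be recovered from a noisy copy of $y$.

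*Proof.* Outside $f$, the word $y$ differs from $y^*+\sum_is_i(\tau_i)$ in at most $3D$ cells, by (5). This proves the first claim.

Fix a direction. On its register and control cells, $y^*$ and the tiles of all other directions vanish.

The parity cells hold $\tau\bmod2$, complemented on the known set $J$. So we recover $\tau\bmod2$. Field $\tau\bmod2$ is the same in $T(\tau)$ and $T(\tau+1)$, so we recover $\kappa(\tau)$.

On all but one block of $G$, the word $y$ is within distance three of $s(\tau)+E_G(\gamma(\sigma))$. The exception is the block where $\gamma(\sigma)$ and $\gamma(\sigma+1)$ differ. Since $3+d/2<\delta$, taking majorities gives either $\gamma(\sigma)$ or $\gamma(\sigma+1)$. The known parity then determines $\sigma$.

By (5) and linearity, we now know $T(\tau)+T(\tau+1)$ outside the control cells. For every direction, remove this difference on $J$, remove $E_G(\gamma(\sigma))$, and set the control cells to zero. Also remove $y^*$. The result is a noisy copy of $\operatorname{enc}(\sum_is_i(\tau_i))$.

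Decoding $C$ gives each $s_i(\tau_i)$. Its index in $S_i$, together with $\kappa$ and $\sigma$, determines $\tau_i$. ∎

### 3.4 The array

Put $\nu_0=1$ and $\nu_i=n_1\cdots n_i$. For $u\in\mathbb Z^D$, define
$$\iota_i(u)=\sum_{k\le i}\nu_{k-1}u_k,\qquad \tau_i(u)=\lfloor\iota_i(u)/\nu_i\rfloor\bmod M_i .$$
The entry at $u$ is cell $\iota_D(u)\bmod n$ of the word $y^*+\sum_iT_i(\tau_i(u))$. Take $N_i=n_iM_i+n_i-1$, so that window corners satisfy $0\le u_i<n_iM_i$.

**Locating.** Consider the window with corner $u$, and put $p=\iota_D(u)\bmod n$. Order its entries $u+v$, where $0\le v_k<n_k$, by $\iota_D(v)=0,\dots,n-1$. Entry $u+v$ uses cell $p+\iota_D(v)\bmod n$.

We have $\iota_i(u)\equiv p\pmod{\nu_i}$ and $0\le\iota_i(v)<\nu_i$. Hence $\tau_i(u+v)=\tau_i(u)+1$ if $(p\bmod\nu_i)+\iota_i(v)\ge\nu_i$, and $\tau_i(u+v)=\tau_i(u)$ otherwise. So the window is the rotation by $p$ of a word $y$ as in Lemma 7, with sets $J_i$ that depend only on $p$.

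Given a noisy copy of the window, undoing the correct rotation brings it to distance less than $d/2+3D=\delta/2$ from $Y$. By Lemma 6, no other rotation does so. This determines $p$.

Lemma 7 now gives every $\tau_i(u)$, and hence $\iota_i(u)\bmod\nu_iM_i$. Since $\iota_i(u)=\iota_{i-1}(u)+\nu_{i-1}u_i$, we recover $u_1,\dots,u_D$ in turn. In particular, the pattern has distance at least $d$.

**Redundancy.** We have
$$W=n\prod_iM_i,\qquad \sum_i|F_i|=n-r-7\delta-5dD,\qquad \phi^{L'}\le16n\cdot4^\delta.$$
By (4),
$$n-\log W\le r+9\delta+5dD+3D+6=r+(5D+9)d+57D+6.$$

**Time.** Quietness is tested by tracking the largest suffix score, including that of the empty suffix. Markers are tested by tracking the prefix score, and lightness by tracking the weight. So $Y$ has a layered automaton with $O(L')$ states per layer, and each $S_i$ has one with $O(b)$ states per layer.

The distances to $Y$ of all $n$ rotations are shortest-path computations, taking total time $O(n^2L'\log n)$. Lemma 4 takes time $O(n^2b)=O(d^2n^2\log^2n)$. Encoding and the remaining arithmetic fit within this bound, both for locating and for computing an entry. This proves Theorem 1. ∎

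*Remark.* The lengths of the $D$ intervals are free. By balancing the bounds (4) and truncating the array, one can make all $N_i/n_i$ equal at a cost of $O(D)$ further bits.

## 4. Sequences from trees

From now on $d$ is fixed and $D=1$, and we discard the notation of Section 3.

### 4.1 An asymptotically lossless way to find the rotation

**Lemma 8.** There is a set $V\subseteq\{0,1\}^n$, connected in the hypercube, with $|V|\ge(1-o(1))2^n/n$, whose distance from each of its nontrivial rotations is at least $n^{1/4}$.

*Proof.* Let $\rho$ denote rotation by one cell. Choose a word $a$ with $\operatorname{dist}(a,\rho^sa)\ge n/3$ for all $0<s<n$. By the bounded differences inequality, a random word fails with probability at most $ne^{-n/72}$. Put $f_s(y)=\operatorname{dist}(y,\rho^sa)$ and
$$V_\theta=\{y: f_s(y)-f_0(y)\ge\theta\text{ for all }0<s<n\},\qquad V=V_{n^{1/4}} .$$

Changing a cell of $y$ to agree with $a$ raises $f_s-f_0$ by $2$ if $a$ and $\rho^sa$ differ in that cell, and otherwise leaves it unchanged. So every word of $V$ is connected to $a$ within $V$.

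The function $f_s-f_0$ is 2-Lipschitz. It is at least $n^{1/4}$ on $V$ and at most $-n^{1/4}$ on $\rho^sV$. This proves the distance claim.

By symmetry, $|V_0|\ge2^n/n$. Take a uniform word $y$. Form $y'$ by resetting each cell to its value in $a$, independently with probability $\eta=n^{-2/3}$. By Chernoff bounds, both of the following hold except with probability $e^{-\Omega(n^{1/5})}$:

1. $n-2f_0(y')\le n^{3/5}$.
2. For every $s\neq0$, at least $n^{1/4}$ of the cells where $a$ and $\rho^sa$ differ have changed. (The expected number is at least $n^{1/3}/6$.)

Now condition on $y\in V_0$. This multiplies the failure probability by at most $n$. Hence, with probability $1-o(1)$, the word $y'$ lies in $V$ and satisfies condition 1. Any fixed word $x$ satisfying condition 1 has
$$\Pr[y'=x\mid y\in V_0]\le\frac{(1+\eta)^{n-f_0(x)}(1-\eta)^{f_0(x)}}{|V_0|}\le\frac{e^{\eta n^{3/5}}}{|V_0|}=\frac{1+o(1)}{|V_0|}.$$
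The first numerator is the sum of the transition probabilities to $x$ from all words. It follows that $|V|\ge(1-o(1))|V_0|$. ∎

Let $Z$ be the last $d$ cells. Let $R$ be a register of $k=O(\log n)$ blocks of length $b=\lceil\log n\rceil^3$, disjoint from $Z$. We also write $R$ for its set of cells.

**Lemma 9.** Let $C\subseteq\{0,1\}^n$ have covering radius at most $2d$. After translation by a word that vanishes on $Z$, it has a subset $C'$ with the following properties.

1. $|C'|\ge(1-o(1))2^{-k}|C|/n$.
2. Every word of $C'$ is $6d$-light on every block of $R$, and is within distance $O(\log^4n)$ of $V$.
3. There is a tree $\Gamma$ on $C'$ in which adjacent words differ in at most $4d+1$ cells.

*Proof.* Let $S$ consist of the words that are $8d$-light on every block and agree outside $R\cup Z$ with some word of $V$. The set $S$ is a product of connected sets, so it is connected. By (2) and Lemma 8, its density is at least $(1-o(1))2^{-k}/n$.

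Membership in $S$ does not depend on $Z$. By averaging, some translate of the stated kind has at least this fraction of its words in $S$. Let $C'$ be the words of that translate within distance $2d$ of $S$. Properties 1 and 2 follow.

Given two words of $C'$, join nearby points of $S$ by a path in $S$. Replace each point of the path by a codeword within distance $2d$. This gives a walk in $C'$ with steps of size at most $4d+1$, which proves property 3. ∎

### 4.2 Cycle joining

An *interval tree* is a tree whose vertices carry words of length $n$ and whose edges carry nonempty intervals in $[0,n)$, such that:

- the two words on an edge differ only inside its interval;
- edges with a common vertex have disjoint intervals.

We denote a vertex by its word. Say that $p$ *cuts* an interval if the interval contains both $p-1$ and $p$. At most one edge $xx'$ at a vertex $x$ has its interval cut by $p$. We call it the *current edge* and put
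$$x^{[p]}=x'[0,p)\,x[p,n).$$
If there is no current edge, put $x^{[p]}=x$.

**Lemma 10.** An interval tree with $N$ vertices yields a cyclic sequence of length $nN$ whose windows are the rotations by $p$ of the words $x^{[p]}$, one for each vertex $x$ and each $0\le p<n$.

*Proof.* Regard each edge as a transposition of vertices. Apply these transpositions in order of the right endpoints of their intervals. Each one merges two cycles of the preceding product, so the full product $\pi$ is a single cycle. Let $\pi_p$ be the partial product over the intervals contained in $[0,p)$.

A vertex $y$ travels to $\pi(y)$ along a path whose intervals are disjoint and ordered from left to right. The path passes through $x=\pi_p(y)$, and the edges before $x$ change only cells in $[0,p)$.

If $x$ has a current edge, that edge comes next, because every other edge at $x$ not yet applied lies to its right. All remaining edges of the path change only cells in $[p,n)$. Hence
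$$\pi(y)[0,p)\,y[p,n)=x^{[p]}.$$
Now concatenate $y,\pi(y),\pi^2(y),\dots$, and use the fact that each $\pi_p$ is a bijection. ∎

In both trees below, every $x^{[p]}$ is within distance $O(\log^4n)$ of $V$. By Lemma 8, a noisy window therefore determines $p$. **It remains only to recover $x$ from $p$ and a noisy copy of $x^{[p]}$.** We use two observations.

First, if we know the difference $x+x'$ along the current edge, or know that there is no current edge, we obtain a noisy copy of $x$ itself.

Second, each vertex will be associated with a word $c\in C'$, and on each block it will equal $c$ or its complement. Call the *value* of the block $0$ or $1$ accordingly. Apart from changing values, an edge will change at most $4d+1$ cells of $R$. Since $4d+1+d/2<6d$, we can read the value at $x$ of any block whose value the current edge does not change.

## 5. Proof of Theorem 2

Put $m=(4d+2)\lceil\log(n+1)\rceil$, and let $R=G$ have $k=m$ blocks. Give each nonzero word $v$ of weight at most $4d+1$ a distinct nonzero *name* $g_v\in\{0,1\}^m$. There are at most $(n+1)^{4d+1}=o(2^m)$ names. Fix a spanning tree $\Lambda$ of the cube $\{0,1\}^m$.

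Let $C$ be a largest code of length $n-d$ and distance $d$, padded with zeros on $Z$. By maximality, its covering radius in $\{0,1\}^n$ is at most $2d-1$. Take $C'$ and $\Gamma$ from Lemma 9. For $c\in C'$, write
$$\langle c,g,\kappa\rangle=c+E_G(g)+\kappa1_Z .$$

Build a tree $\mathcal T_0$ in two steps.

1. Take all vertices $\langle c,g,0\rangle$. For each $c$ and each edge $gg'$ of $\Lambda$, join $\langle c,g,0\rangle$ to $\langle c,g',0\rangle$. The interval is the block that changes.
2. For each edge $cc'$ of $\Gamma$, put $g=g_{c+c'}$ and add the path
$$\langle c,g,0\rangle,\ \langle c,g,1\rangle,\ \langle c',g,1\rangle,\ \langle c',g,0\rangle .$$
Its outer edges are *control edges*, with interval $Z$. Its middle edge is a *data edge*, whose interval is the complement of $Z$.

The paths in step 2 are vertex-disjoint, since $c$ and $g$ determine $c'$. So $\mathcal T_0$ is an interval tree.

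For every $c$ and every $g$ that is not a name, attach the leaf $\langle c,g,1\rangle$ to $\langle c,g,0\rangle$ by a control edge. The resulting interval tree has at least $(2-o(1))2^m|C'|$ vertices.

We now recover $x=\langle c,g,\kappa\rangle$.

**Case 1: $p$ cuts $Z$.** Outside $Z$, the word $x^{[p]}$ equals $c+E_G(g)$. Read $g$ and decode $c$. These determine whether $x$ has a control edge. Undo that edge if it exists, and obtain $\kappa$ by majority on $Z$.

**Case 2: $p$ does not cut $Z$.** Obtain $\kappa$ by majority on $Z$.

- If $\kappa=1$, only a data edge can be current. Read $g$. It tells us whether $x$ has a data edge and, if so, its difference.
- If $\kappa=0$, only a $\Lambda$-edge can be current, and only if $p$ cuts a block. In that event, read all the other blocks. Their values specify an edge of the cube, and $x$ has a current edge exactly when that cube edge belongs to $\Lambda$.

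Either way we obtain a noisy copy of $x$, from which we read $g$ and decode $c$.

Lemma 10 now gives a cyclic sequence with distance $d$ and length at least
$$(2-o(1))\,n2^m|C'|\ge(2-o(1))A(n-d,d).$$
Finally, $A(n,d)\le2^dA(n-d,d)$ by shortening. ∎

## 6. Proof of Theorem 3

Let $d=3$. The loss in Theorem 2 comes from reserving $Z$. We now let $Z$ carry data at almost all vertices. When $Z$ is needed for control, we first move its contents into a register.

Keep $m$, the names and $\Lambda$ from Section 5. Let $R$ consist of registers $H$ and $G$ of $m$ blocks each, a register $X$ of three blocks, and single blocks $K_2$ and $K_1$. Thus $k=2m+5$. Place them consecutively at the end of the word, in the order
$$H,\ G,\ X,\ K_2,\ K_1,\ Z .$$
Then $I_1=K_1\cup Z$ and $I_2=X\cup K_2$ are disjoint intervals.

### 6.1 The code

We use the theorem of Kabatiansky and Panchenko [6] that $A(h,3)=(1-o(1))2^h/h$ as $h\to\infty$. The construction below is a shortened product of the type used by Mollard [7].

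**Lemma 11.** There is a code $C\subseteq\{0,1\}^n$ with distance at least $3$, covering radius at most $3$ and size $(1-o(1))2^n/n$, in which any two codewords that differ on $Z$ differ in at least three cells outside $R$.

*Proof.* Let $q=O(\log^4n)$ be the least power of two exceeding $|R|$. Partition the cells into nonempty classes $U_0,\dots,U_h$ as follows.

- $U_0$ contains $R$ and has $q-1$ cells.
- $U_1,U_2,U_3$ are the single cells of $Z$.
- Every other class has $q$ cells, except that the last may be smaller.

Then $hq=(1+o(1))n$. Label the cells by elements of $\mathbb F_q$, with distinct labels within each class, and with the nonzero labels on $U_0$.

Let $C_0$ be a largest code of length $h$ and distance $3$. A word belongs to $C$ if its parities on $U_1,\dots,U_h$ form a word of $C_0$ and the labels of its ones sum to zero. The linear map that records these parities and this sum is onto $\mathbb F_2^h\times\mathbb F_q$. Hence
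$$|C|=\frac{2^n|C_0|}{2^hq}=(1-o(1))\frac{2^n}{n}.$$

Codewords with different parity vectors differ in at least three cells outside $U_0$. This includes all pairs that differ on $Z$. If two words with the same parity vector differ in one or two cells, their label sums differ. Indeed, the difference is either one cell of $U_0$ or two cells of the same class. So $C$ has distance at least $3$.

By maximality of $C_0$, at most two changes put the parity vector of any word in $C_0$. At most one further change, in $U_0$, makes its label sum zero. ∎

These properties are invariant under translation. Take $C'$ and $\Gamma$ from Lemma 9.

### 6.2 The tree

Write $c_Z\in\{0,1\}^3$ for the restriction of $c$ to $Z$. Put $\beta(c)=c+E_X(c_Z)$, and let $\alpha(c)$ be $\beta(c)$ with the cells of $Z$ set to zero. Both maps are linear.

A noisy copy of $\alpha(c)$ or $\beta(c)$ determines $c\in C'$, even if the cells of $Z$ are ignored. To recover $c$, read $c_Z$ from $X$, restore $X$ and $Z$, and decode.

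The tree has three parts.

**Active part.** Take $\mathcal T_0$ from Section 5, without the extra leaves, now with
$$\langle c,g,\kappa\rangle=\alpha(c)+E_G(g)+\kappa1_Z .$$
The data edge named $g_v$ has difference $\alpha(v)$, which vanishes on $Z$. It changes block values only in $X$. The decoder of Section 5 therefore still works, provided we know that $x$ is active and that its current edge, if any, belongs to $\mathcal T_0$.

**Bridges.** For each $c\in C'$, add the path
$$x_0(c)=\langle c,0,0\rangle=\alpha(c),\qquad x_1(c)=\beta(c)+1_{K_1},\qquad x_2(c)=c+1_{K_1}+1_{K_2}.$$
Its first edge has interval $I_1$ and its second has interval $I_2$. The difference along either edge is determined by $c_Z$.

**Idle part.** Let $\omega^\circ\in\{0,1\}^k$ have ones exactly at $K_1$ and $K_2$. Let $\Omega$ consist of $\omega^\circ$ and all vectors whose $H$-part is nonzero. This set is connected in the cube, so fix a spanning tree $\Lambda'$ of it. Every edge of $\Lambda'$ at $\omega^\circ$ changes a block of $H$.

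For each $c$, take the *idle* vertices $c+E_R(\omega)$ for $\omega\in\Omega$. Join them according to $\Lambda'$, with the changing block as the interval. The vertex with $\omega=\omega^\circ$ is $x_2(c)$.

Since $0$ is not a name, $x_0(c)$ has no control edge. It follows that the three parts together form an interval tree.

### 6.3 Recovering a vertex

**Step 1: inspect $H$.** If $p$ cuts no block of $H$, read all of $H$.

If $p$ cuts a block $B$ of $H$, read $K_2$ and the other blocks of $H$. If any of these values is $1$, then $x$ is idle. If all are $0$, no $\Lambda'$-edge is current, because such an edge would have an endpoint with $H=0$ and $K_2=0$, which is outside $\Omega$. In that case we can read $B$ as well.

We have now established one of two facts:

- **(a)** $x$ is idle, and its current edge, if any, is a $\Lambda'$-edge.
- **(b)** $H=0$, and no $\Lambda'$-edge is current.

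In case (a), find the current edge by reading the uncut blocks, exactly as for $\Lambda$ in Section 5. Undo it, read $\omega$, and decode $c$.

In case (b), $x$ is active or is one of $x_1(c)$ and $x_2(c)$. Continue with Step 2 or Step 3.

**Step 2: $p$ cuts $I_1$.** Read $K_2$ and $G$.

- If $K_2=1$, then $x=x_2(c)$ and there is no current edge.
- If $K_2=0$ and $G=0$, then $x$ is $x_0(c)$ or $x_1(c)$, and the first bridge edge is current. Reading $X$ gives $c_Z$, and hence the difference along this edge.
- If $K_2=0$ and $G\ne0$, then $x$ is active and has no bridge edge. Use the active decoder.

**Step 3: $p$ does not cut $I_1$.** Read $K_1$.

- If $K_1=0$, then $x$ is active and no bridge edge is current. Use the active decoder.
- If $K_1=1$ and $p$ does not cut $I_2$, there is no current edge.
- If $K_1=1$ and $p$ cuts $I_2$, the second bridge edge is current. Outside $R$, the word $x^{[p]}$ equals $c$. By Lemma 11 we recover $c_Z$, and hence the difference along this edge.

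In each case not handed to the active decoder, we obtain a noisy copy of $x\in\{x_0(c),x_1(c),x_2(c)\}$. The values of $K_1$ and $K_2$ tell us which of the three it is, and we then decode $c$. So $x$ is always recovered.

By Lemmas 9, 10 and 11, there is a cyclic sequence with distance $3$ and length at least
$$n\,|\Omega|\,|C'|\ \ge\ n\,(1-2^{-m})2^k\cdot(1-o(1))\frac{2^{-k}|C|}{n}\ =\ (1-o(1))\frac{2^n}{n}.$$
The sphere-packing bound gives $P(n,3)\le2^n/(n+1)+n-1$. This proves Theorem 3. ∎

We leave open whether $P(n,d)\sim A(n,d)$ for $d=2$ or for any fixed $d\ge4$.

## References

1. R. Berkowitz and S. Kopparty, Robust positioning patterns, *Proc. SODA* (2016), 1937–1951.
2. Y. M. Chee, D. T. Dao, H. M. Kiah, S. Ling and H. Wei, Robust positioning patterns with low redundancy, *SIAM J. Comput.* 49 (2020); arXiv:1912.13301.
3. T. M. Cover, Enumerative source encoding, *IEEE Trans. Inform. Theory* 19 (1973), 73–77.
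4. H. Fredricksen, A survey of full length nonlinear shift register cycle algorithms, *SIAM Review* 24 (1982), 195–221.
5. M. Hagita, M. Matsumoto, F. Natsu and Y. Ohtsuka, Error correcting sequence and projective de Bruijn graph, *Graphs Combin.* 24 (2008), 185–194.
6. G. A. Kabatiansky and V. I. Panchenko, Unit sphere packings and coverings of the Hamming space, *Problems Inform. Transmission* 24 (1988), 261–272.
7. M. Mollard, A generalized parity function and its use in the construction of perfect codes, *SIAM J. Algebraic Discrete Methods* 7 (1986), 113–115.
8. P. V. Kumar and V. K. Wei, Minimum distance of logarithmic and fractional partial $m$-sequences, *IEEE Trans. Inform. Theory* 38 (1992), 1474–1482.
9. H. Ta and V. K. Vu, Near-optimal covering sequences, arXiv:2606.29236.
10. H. Wei, Nearly optimal robust positioning patterns, *IEEE Trans. Inform. Theory* 68 (2022).
11. H. Wei, M. Schwartz and G. Ge, Reconstruction from noisy substrings, arXiv:2312.04790.
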